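**Géométrie algébrique / Algebraic geometry**

Claude

*Autonomous unpublished manuscript*

# A Short Proof of the Ball Uniformization for Cubic Surfaces

**Abstract.** Allcock, Carlson and Toledo proved that the periods of cyclic cubic threefolds identify the moduli space of marked smooth cubic surfaces with $(B^4-\mathcal H)/\Gamma_0$. We give a proof that needs no global Torelli theorem, no asymptotic expansion of periods, and no compactification of the ball quotient. A count of degrees shows that the Jacobian of the periods is a constant times $\Delta^{-5/6}$, where $\Delta$ is the discriminant. Together with the Schwarz lemma, this makes the extended period map a covering of the ball. One singular cubic surface then determines the lattice, the hyperplanes and the group.

**Une preuve courte de l'uniformisation des modules des surfaces cubiques**

**Résumé.** Nous redémontrons le théorème d'Allcock, Carlson et Toledo sans théorème de Torelli global, sans développement asymptotique des périodes et sans compactifier le quotient de la boule.

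**Version française abrégée.** Le jacobien des périodes est proportionnel à $\Delta^{-5/6}$, pour une raison d'homogénéité. L'application des périodes, prolongée aux surfaces nodales sur le revêtement de monodromie, est donc un isomorphisme local. Le lemme de Schwarz montre qu'elle est propre, et c'est alors un isomorphisme sur la boule. Les déformations de la surface $xyz+t^2(x+y)=0$ fournissent cinq racines, à partir desquelles on détermine $\mathcal H$ et $\Gamma_0$.

## 1. Main results

Let $M$ be the moduli space of marked smooth cubic surfaces. Each surface $F(x)=0$ has an associated threefold $w^3=F(x)$, and the Hodge structures of these threefolds give a period map $f$ from $M$ to a quotient of the complex ball $B^4$. We prove the following theorem of Allcock, Carlson and Toledo [2].

**Theorem.** *The period map $f$ is a biholomorphism from $M$ onto $(B^4-\mathcal H)/\Gamma_0$.*

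The proof also yields the statements that usually accompany the theorem.

**Corollaries.** *(a) The projective monodromy group is $\Gamma_0$ for marked surfaces and $P\mathrm{Aut}(\mathcal E^5,h)$ for unmarked ones. (b) The group $\Gamma_0$ acts freely on $B^4-\mathcal H$, so $M$ has a complex hyperbolic structure. (c) The complex reflections of order three in the hyperplanes of $\mathcal H$ generate $\Gamma_0$.*

**Remarks.** (1) The proof announced in [2] is completed in [3] and expounded in [5]. In [2] and [3], injectivity comes from the Clemens–Griffiths Torelli theorem, and surjectivity from an extension to the Satake compactification. The group is found from Libgober's work and from [1]. The nodal divisor is treated in [3] by the theorem of Deligne and Mostow [9]. Other approaches use K3 surfaces [11], theta constants [16], or hypergeometric functions [12]. None of these results is used here.

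(2) The period map, the transfer of markings, the reflections of order six and the branched cover of the space of stable forms all come from [2] and [3]. We prove what we need about them. The strategy of showing that a period map is a covering is that of [9]; compare also [15], which reproves a Torelli theorem while determining the image of a period map.

Our Jacobian formula is analogous to the Wronskian formulas in [4] and [8]. Its exponent $5/6$ is the ramification coefficient in the canonical class formula of [7], which is derived from the theorem. The use of the Schwarz lemma is Borel's device for the monodromy theorem [18, (4.5)]. The reduction of roots in §5 is of the kind used in [1]. The period point of Cayley's cubic is deduced from the theorem in [6]; we argue in the opposite direction.

We now fix the notation of the theorem. Let $L=\mathbb Z^{1,6}$ and $\eta=(3,-1,\dots,-1)$. A *marking* of a smooth cubic surface $S$ is an isometry $\psi:L\to H^2(S,\mathbb Z)$ taking $\eta$ to the hyperplane class, and $M$ is the fine moduli space of pairs $(S,\psi)$. Put $\omega=e^{2\pi i/3}$, $\theta=\omega-\bar\omega$ and $\mathcal E=\mathbb Z[\omega]$, and give $\mathcal E^5$ the form
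$$h(u,v)=-u_0\bar v_0+u_1\bar v_1+\dots+u_4\bar v_4 .$$
The ball $B^4$ is the set of negative lines in $\mathbb C^5$. The group $\mathrm{Aut}(\mathcal E^5,h)$ is discrete in $U(4,1)$, so it acts properly discontinuously on $B^4$. A *root* is a lattice vector $r$ with $h(r,r)=1$. Its *mirror* is the hyperplane $r^\perp\subset B^4$, and $\mathcal H$ is the union of all mirrors. Finally, $\Gamma_0$ is the kernel of the map $P\mathrm{Aut}(\mathcal E^5,h)\to P\mathrm{Aut}(\mathbb F_3^5,q)$ given by reduction modulo $\theta$, where $q$ is the reduction of $h$.

Let $V\cong\mathbb C^{20}$ be the space of cubic forms in four variables, with $GL_4$ acting by $gF=F\circ g^{-1}$. Let $V_0$ consist of the forms that define smooth surfaces, and $V_s$ of those that define surfaces with at worst nodes. We use the following classical facts, together with the residue calculus and the local theory of $A_n$ singularities, which are recalled where needed.

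- **Invariant theory** [10], [17]. The complement of $V_0$ is defined by the discriminant $\Delta$, which is irreducible of degree $32$. The Zariski open set $V_s$ is the set of stable forms. These have closed $SL_4$-orbits and finite stabilizers, and $GL_4$ acts properly on $V_s$. If $0$ is not in the closure of $SL_4\cdot F$, then $F$ has only singularities of types $A_1$ and $A_2$.

- **Cubic surfaces** [10, Chapters 8 and 9]. With its sign reversed, $Q=\eta^\perp$ is the $E_6$ lattice. The group $\mathrm{Aut}(L,\eta)$ is its Weyl group $W$, and the monodromy of the surfaces over $V_0$ is all of $W$. Every cubic with four nodes is equivalent to Cayley's cubic $\sum_{i<j<k}x_ix_jx_k$, whose symmetries permute the nodes in all possible ways.

## 2. The period vector

Let $F\in V_0$ define the surface $S$, and let $T\subset\mathbb P^4$ be the threefold $w^3=F(x)$, with automorphism $\sigma(x,w)=(x,\omega w)$. We identify homology with cohomology by Poincaré duality, and write $\sigma$ also for $\sigma_*=(\sigma^*)^{-1}$. Let $\Xi$ be the contraction of the standard volume form of $\mathbb C^5$ with the Euler field.

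By Griffiths [14], $H^3(T,\mathbb C)=H^{2,1}\oplus H^{1,2}$. The residues of $A\,\Xi/(w^3-F)^2$ and $A\,\Xi/(w^3-F)^3$ identify the parts of degrees $1$ and $4$ of the ring $\mathbb C[x,w]/(w^2,\partial F/\partial x_i)$ with $H^{2,1}$ and $H^3/H^{2,1}$. So $\sigma$ has eigenvalues $\omega$ and $\bar\omega$ only, and its $\omega$-eigenspace $E$ corresponds to the multiples of $w$. Thus $E^{1,2}$ has dimension four, and $E^{2,1}$ is spanned by
$$\phi_F=\operatorname{Res}\frac{w\,\Xi}{(w^3-F)^2}.$$

Letting $\omega$ act as $\sigma$ makes $\Lambda_F=H_3(T,\mathbb Z)$ a free $\mathcal E$-module of rank five, and projection to $E$ identifies $\Lambda_F\otimes_{\mathcal E}\mathbb C$ with $E$. If $\Omega$ is the intersection form, then
$$h(u,v)=\tfrac12\bigl(\Omega((\sigma-\sigma^{-1})u,v)+\theta\,\Omega(u,v)\bigr)=\Omega(\sigma u,v)-\bar\omega\,\Omega(u,v)$$
is an $\mathcal E$-valued hermitian form on $\Lambda_F$. Since $h-\bar h=\theta\,\Omega$, it is unimodular on every submodule on which $\Omega$ is unimodular, and in particular on $\Lambda_F$. On $E$ it is given by $\theta\,\Omega(u,\bar v)$. By the Hodge–Riemann relations it is negative on $\phi_F$ and has signature $(4,1)$. For $\gamma\in\Lambda_F$, the number $h(\phi_F,\gamma)$ is a fixed constant times $\int_\gamma\phi_F$.

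Fix a base point $F_*\in V_0$ and put $\Lambda=\Lambda_{F_*}$. We define $B^4$, roots, $\mathcal H$ and $\Gamma_0$ in terms of $\Lambda$; in §5 we shall see that $\Lambda\cong(\mathcal E^5,h)$. Let $Y_0$ be the space of pairs $(F,\lambda)$, where $\lambda:\Lambda_F\to\Lambda$ is parallel transport along some path in $V_0$. This is a connected Galois covering of $V_0$, whose group is the monodromy group $G\subset\mathrm{Aut}(\Lambda)$. The isomorphisms $(x,w)\mapsto(gx,w)$ lift the action of $GL_4$ to $Y_0$, and this action commutes with $G$.

The *period vector* $\Pi(F,\lambda)=\lambda(\phi_F)$ is a holomorphic map $Y_0\to\Lambda\otimes_{\mathcal E}\mathbb C$. It satisfies
$$h(\Pi,\Pi)<0,\qquad \Pi(\gamma y)=\gamma\,\Pi(y),\qquad \Pi(gy)=\det(g)\,\Pi(y)\tag{1}$$
for $\gamma\in G$ and $g\in GL_4$. It is also a submersion. Indeed, the derivative of $\phi_F$ in the direction $A\in V$ is the residue of $2wA\,\Xi/(w^3-F)^3$. These classes span $E$ modulo $\phi_F$, and rescaling $F$ gives $\phi_F$ itself.

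It remains to bring in the markings. A two-cycle of degree zero on $S$ bounds a chain $C$ on $T$, by the Lefschetz theorem. Assigning to it the cycle $(1-\sigma)C$ gives a homomorphism
$$c:H_2^{\rm prim}(S,\mathbb Z)\longrightarrow\Lambda_F/\theta\Lambda_F ,$$
which commutes with parallel transport. We claim:

**(2)** *For each marking $\psi$, the map $c\psi$ induces an isomorphism $Q/3Q^*\to\Lambda_F/\theta\Lambda_F$.*

To see that $c$ is onto, triangulate the pair $(\mathbb P^3,S)$ and lift the triangulation to $T$. The projection from chains on $T$ to chains on $\mathbb P^3$ is onto, and its kernel is the image of $1-\sigma$. As $H_3(\mathbb P^3)=0$, every class in $\Lambda_F$ is represented by a cycle $(1-\sigma)C$, and then $\partial C$ is $\sigma$-invariant. The invariant chains modulo the chains on $S$ form the chain complex of $(\mathbb P^3,S)$, and $H_2(\mathbb P^3,S)=0$. After subtracting an invariant chain from $C$, we may therefore assume that $\partial C$ lies on $S$. It has degree zero because it bounds in $T$. So $c$ is onto.

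The kernel of $c\psi$ on $Q/3Q\cong\mathbb F_3^6$ is thus a line, and by monodromy it is $W$-invariant. Suppose it were not orthogonal to some $\delta$ in the root system $E_6$. By the reflection formula it would contain $\delta$, and hence the whole root system, which is absurd. So it is the radical $3Q^*/3Q$. This proves (2).

An element $\tau\in W$ that acts as $\pm1$ on $Q/3Q^*$ is trivial. Indeed, for $\delta$ in the root system, $\tau\delta\mp\delta$ has norm at most $8$, whereas $3Q^*$ has minimal norm $12$. So $\tau=\pm1$ on $Q$, and $-1\notin W$.

It follows that the monodromy of the surfaces factors through a surjection $G\to W$. Its kernel $G_0$ acts trivially on $\Lambda/\theta\Lambda$, and contains every element of $G$ that acts there as a scalar. Writing $P$ for the image in $P\mathrm{Aut}(\Lambda)$, and fixing a marking $\psi_*$ at the base point, we obtain
$$M=Y_0/(G_0\times GL_4),\qquad PG_0=PG\cap\Gamma_0. \tag{3}$$
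Here $(F,\lambda)$ is given the marking $\psi$ for which $\lambda c\psi=c\psi_*$. The map $f:M\to B^4/\Gamma_0$ induced by $\Pi$ is the period map of the theorem.

## 3. Nodal surfaces and the Jacobian

Suppose that the singular points of $F$ have types $A_{n_1},\dots,A_{n_k}$. The singular scheme $Z$ is finite and cut out by quadrics, so it lies in a complete intersection of three quadrics. By the Koszul complex, such an intersection imposes independent conditions on cubics. So $V$ maps onto $\mathcal O_Z(3)$, which means that $V$ deforms the singular points versally and independently.

Consequently [4], near the $i$-th singular point the family of threefolds is
$$w^3=x^2+y^2+z^{n_i+1}+\sum_{j=0}^{n_i-1}a_{ij}z^j ,$$
where the $a_{ij}$ form part of a coordinate system on $V$ at $F$. Outside small balls about the singular points, the family is topologically trivial. The local fundamental group of $V_0$ at $F$ is the product of the braid groups on $n_i+1$ strings, and each standard generator is a meridian about a form with one node.

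Now let $F$ have $k$ nodes and no other singularities. The local equations are $w^3=x^2+y^2+z^2+t_i$, and $\Delta$ is a unit times $t_1\cdots t_k$. Each node gives an $A_2$ singularity of the threefold. The Milnor fibre is homotopy equivalent to the join of a two-sphere with three points, and its third homology is $\mathbb Z^2$ with a unimodular intersection form [4]. The monodromy on it is induced by $(x,y,z,w)\mapsto(-x,-y,-z,\omega w)$, and so equals $-\sigma$.

The nodes therefore give mutually orthogonal summands $\mathcal Er_1,\dots,\mathcal Er_k$ of the lattice of a nearby smooth form, with $h(r_i,r_i)=\pm1$. The sign depends only on the local model. It is $+1$, because Cayley's cubic gives four such vectors and the signature is $(4,1)$. A class orthogonal to $r_i$ is represented by a cycle avoiding the $i$-th ball. Hence the monodromy about $t_i=0$ is $R_{r_i}$, where
$$R_r(v)=v+\bar\omega\,h(v,r)\,r$$
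is the reflection of order six that multiplies $r$ by $-\omega$ and fixes $r^\perp$.

The local monodromy group is thus $(\mathbb Z/6)^k$. Over a small polydisc about $F$, each component of $Y_0$ is the covering $t_i=s_i^6$ with all $s_i\ne0$. Filling in the hyperplanes $s_i=0$ gives a connected complex manifold $Y\supset Y_0$, the Fox completion [13] of $Y_0$ over $V_s$. The completion is canonical and commutes with taking the product with a manifold, so the actions of $G$ and $GL_4$ extend to $Y$. We have $Y/G=V_s$, and $GL_4$ acts properly on $Y$ with finite stabilizers, since it does so on $V_s$.

A point of $Y$ over $F$ determines $r_1,\dots,r_k\in\Lambda$ up to units. We call all roots obtained in this way *nodal*. They are permuted by $G$, and their reflections lie in $G$. The main step of the proof is the following.

**(4)** *The period vector extends to a holomorphic submersion on $Y$, with $h(\Pi,\Pi)<0$ everywhere.*

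We first extend $\Pi$. If $\gamma\in\Lambda$ is orthogonal to $r_1,\dots,r_k$, it is represented by a cycle away from the nodes. The period over $\gamma$ is then the integral of our rational form over a fixed tube that avoids its poles, so it stays bounded near $F$. Hence the component $\Pi'$ of $\Pi$ orthogonal to the $r_i$ is bounded. The inequality in (1) reads
$$\sum_i|h(\Pi,r_i)|^2<-h(\Pi',\Pi').$$
So $\Pi$ is locally bounded, and it extends by Riemann's theorem.

Let $\Pi_0,\dots,\Pi_4$ be the coordinates of $\Pi$ in a basis of $\Lambda$. A basis of $\mathfrak{sl}_4$ gives vector fields $\xi_1,\dots,\xi_{15}$ on $Y$. They are independent at every point, and by (1) they annihilate $\Pi$. There is therefore a unique holomorphic $20$-form $\nu$ on $Y$ with
$$d\Pi_0\wedge\dots\wedge d\Pi_4=\iota_{\xi_1}\cdots\iota_{\xi_{15}}\,\nu ,$$
and its zeros are the critical points of $\Pi$. On $Y_0$ write $\nu=J\,dF$, where $dF$ is the standard volume form of $V$.

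In a chart of $Y$ with volume form $ds$ we have, up to units, $dF=(s_1\cdots s_k)^5\,ds$ and $\Delta=(s_1\cdots s_k)^6$. Hence
$$J^6\Delta^5=\text{unit}\cdot(\nu/ds)^6 .$$
So $J^6\Delta^5$ is holomorphic on $Y$ and has the same zeros as $\nu$. It is $G$-invariant, because the determinant of an element of $G$ is a sixth root of unity. It therefore descends to $V_s$. The complement of $V_s$ is a proper closed subvariety of the irreducible hypersurface $\Delta=0$, so it has codimension at least two, and the function extends to all of $V$.

Now apply a scalar matrix $\mu\in GL_4$. It multiplies $F$ by $\mu^{-3}$ and $\Pi$ by $\mu^4$. So it multiplies $\nu$ by $\mu^{20}$, $dF$ by $\mu^{-60}$, $J$ by $\mu^{80}$, and $\Delta$ by $\mu^{-96}$. Since $6\cdot80=5\cdot96$, the entire function $J^6\Delta^5$ is invariant under scaling, and therefore
$$J^6\Delta^5=\text{constant}.$$
The constant is nonzero because $\Pi$ is a submersion on $Y_0$. Hence $\Pi$ is a submersion on all of $Y$. Its image is then an open subset of $\{h(v,v)\le0\}$, and so consists of negative vectors. This proves (4).

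## 4. The covering property

By (4), the line spanned by $\Pi$ defines a $G$-equivariant submersion $p:Y\to B^4$, constant on $GL_4$-orbits. We now prove:

**(5)** *The induced map from $X=Y/GL_4$ to $B^4$ is a homeomorphism.*

The orbits and the fibres of $p$ both have dimension $16$, so each orbit is open in its fibre. In a chart in which $p$ is a projection of polydiscs, each fibre is connected and so lies in a single orbit. Hence $X\to B^4$ is a local homeomorphism. Since the action is proper, $X$ is Hausdorff, and so it is a connected metrizable manifold. A proper local homeomorphism is a covering, and the ball is simply connected. It therefore suffices to prove properness.

We need an observation about two roots $r$ and $r'$.

**(6)** *Suppose $R_rR_{r'}R_r=R_{r'}R_rR_{r'}$. Then $h(r,r')$ is a unit. If also $R_r\ne R_{r'}$, then $R_rR_{r'}$ has infinite order.*

We may assume that $r$ and $r'$ are independent. The map $A=R_rR_{r'}$ conjugates $R_r$ to $R_{r'}$, so $Ar=\epsilon r'$ for a unit $\epsilon$. Comparing coefficients of $r$ in $R_{r'}r=\epsilon R_r^{-1}r'$ gives $1=\epsilon\omega\,h(r',r)$, which is the first assertion. The plane spanned by $r$ and $r'$ is therefore degenerate. The kernel of $A-1$ is the orthogonal complement of this plane, and the image of $A-1$ is the plane itself. These meet nontrivially, so $A$ is not diagonalizable. This proves (6).

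Suppose now that $p(y_n)$ converges to a point of $B^4$. We must find a subsequence of the $y_n$ that converges in $X$. By density we may assume that $y_n$ lies over some $F_n\in V_0$. Fix a norm on $V$. Moving $y_n$ by $GL_4$, we arrange that $F_n$ has norm one and has the least norm in its $SL_4$-orbit. Pass to a subsequence with $F_n\to F$. Then $\|gF\|\ge1$ for all $g\in SL_4$, so $F$ has only singularities of types $A_1$ and $A_2$.

Assume that $F$ has an $A_2$ point, deformed by $z^3+az+b$. In the coordinates of §3 write $F_n=(a_n,b_n,\mathbf t_n)$, where $\mathbf t$ denotes the remaining coordinates. The maps
$$u\longmapsto(u^2a_n,\;u^3b_n,\;\mathbf t_n)$$
send punctured discs $0<|u|<\rho_n$ into $V_0$, with $\rho_n\to\infty$. The unit circle rotates the three zeros of $z^3+a_nz+b_n$ once. It therefore represents the full twist $(\beta_1\beta_2)^3$, where $\beta_1,\beta_2$ are the standard braid generators.

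The $\beta_i$ have distinct images in $W$, namely the two simple reflections of an $A_2$ subsystem. So they have distinct images in $G$. By (6), the lift of the circle that starts at $y_n$ ends at $\tau_ny_n$, where $\tau_n\in G$ has infinite order.

On the other hand, the unit circle has length $2\pi/\log\rho_n$ in the hyperbolic metric of the punctured disc. Apply the Schwarz lemma to the map from the universal cover of that disc to $B^4$. It shows that the distance from $p(y_n)$ to $\tau_np(y_n)$ tends to zero. By proper discontinuity, $\tau_n$ fixes $\lim p(y_n)$ for large $n$, and so has finite order. This is a contradiction.

Thus $F\in V_s=Y/G$, and there are $\gamma_n\in G$ such that $\gamma_ny_n$ converges in $Y$. Both $p(y_n)$ and $\gamma_np(y_n)$ converge in $B^4$, so the $\gamma_n$ take only finitely many values. Hence a subsequence of the $y_n$ converges. This proves (5).

## 5. Mirrors and monodromy

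We first locate the singular surfaces in the ball. By (5), the set $D=p(Y-Y_0)$ is the complement of the open set $p(Y_0)$. Let $y$ lie over a form with $k$ nodes, with roots $r_1,\dots,r_k$. The reflection $R_{r_i}$ fixes the hypersurface $s_i=0$ pointwise, so $p$ maps this hypersurface into $r_i^\perp$. Since $p$ is a submersion, the hypersurface coincides near $y$ with $p^{-1}(r_i^\perp)$.

Near $p(y)$, then, $D$ is the union of these $k$ mirrors. So $D$ is a closed analytic set, and it contains every mirror of which it contains a nonempty open piece. We conclude:

**(7)** *The set $D$ is the union of the mirrors of the nodal roots. The number of these mirrors through $p(y)$ is the number of nodes of the surface below $y$.*

Now consider the cubic surface
$$xyz+t^2(x+y)=0 .$$
Its singular points are the three coordinate points of the plane $t=0$. Two are nodes. At the third, where $z=1$, the equation reads $(x+t^2)(y+t^2)=t^4$, so this point has type $A_3$.

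Use the description in §3, and let $\beta_1,\beta_2,\beta_3$ be the standard generators of the braid group of the $A_3$ point. Keep the two nodes, and deform the $A_3$ point so that its quartic polynomial has two double zeros. This gives a surface with four nodes. Its meridians are $\beta_1$, $\beta_3$ and the meridians of the two original nodes. Let $y_c\in Y$ lie over it, and let $e_1,e_2,e_3,e_4$ be the corresponding roots.

These roots are orthonormal, so their orthogonal complement is a negative unimodular lattice of rank one. A generator $e_0$ completes them to a basis, and **this identifies $\Lambda$ with $(\mathcal E^5,h)$**. Moreover $p(y_c)=[e_0]$.

Let $G'$ be the group generated by $G$ and the six scalar units. It preserves the set of nodal roots. The stabilizer $K$ of $[e_0]$ in $\mathrm{Aut}(\Lambda)$ consists of the maps that multiply the coordinates by units and permute the last four. We claim that $K\subset G'$.

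The reflections $R_{e_i}$ and the scalars give all the diagonal maps. Next, any permutation of the four nodes is induced by some $g\in GL_4$ that fixes the form below $y_c$. We have $gy_c=\gamma y_c$ for some $\gamma\in G$. Then $\gamma^{-1}g$ fixes $y_c$ and permutes the hypersurfaces $s_i=0$ in the given way. Applying $p$, we see that $\gamma^{-1}$ permutes the mirrors $e_i^\perp$ in the same way. This proves the claim.

The remaining generator $\beta_2$ acts as $R_r$ for a nodal root $r$. It satisfies the braid relation with $R_{e_1}$ and with $R_{e_2}$, so $h(r,e_1)$ and $h(r,e_2)$ are units by (6). It commutes with $R_{e_3}$ and $R_{e_4}$, and $r$ is not a multiple of $e_3$ or $e_4$, so $r$ is orthogonal to both. Since $h(r,r)=1$, the coefficient of $e_0$ in $r$ is also a unit. After applying an element of $K$, we have the nodal root
$$r=(1,1,1,0,0).$$

**(8)** *Every root is nodal, and hence $D=\mathcal H$.*

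Let $v=(v_0,\dots,v_4)$ be a root. We use induction on the integer $|v_0|^2$. If $v_0=0$, then $v\in Ke_1$. If $|v_0|=1$, then $v\in Kr$, because $2$ is not a norm from $\mathcal E$.

Suppose $|v_0|>1$, and put $z_i=v_i/v_0$ for $1\le i\le4$. Then $\sum|z_i|^2=1+|v_0|^{-2}$ lies strictly between $1$ and $2$. Using $K$, arrange that $|z_1|\ge\dots\ge|z_4|$, and that $z_1$ and $z_2$ lie in the closed sector of half-angle $\pi/6$ about $1-\omega$. The number $m=|z_1|+|z_2|$ satisfies
$$\sum|z_i|^2\le m^2\le2\sum|z_i|^2 ,$$
so $1<m<2$. The coefficient of $e_0$ in $R_rv$ is
$$v_0+\bar\omega(v_1+v_2-v_0)=\bar\omega v_0\bigl(z_1+z_2-(1-\omega)\bigr),$$
and
$$|z_1+z_2-(1-\omega)|^2\le m^2-3m+3=1+(m-1)(m-2)<1 .$$
By induction $R_rv$ is nodal, and therefore so is $v$. This proves (8).

The group now follows. Let $\gamma\in\mathrm{Aut}(\Lambda)$. The point $\gamma[e_0]$ lies on exactly four mirrors. By (5), (7) and (8), it is the image of a point of $Y$ over a cubic with four nodes. All such cubics are equivalent, so $\gamma[e_0]\in G[e_0]$. Hence $\gamma\in GK\subset G'$. Together with (3), this gives
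$$PG=P\mathrm{Aut}(\Lambda),\qquad PG_0=\Gamma_0. \tag{9}$$

We can now finish the proof. By (5) and (8), $p$ identifies $Y_0/GL_4$ with $B^4-\mathcal H$. Dividing by $G_0$ and using (3) and (9), we see that $f$ is a bijection from $M$ onto $(B^4-\mathcal H)/\Gamma_0$.

The holomorphic map $Y_0\to M$ has local holomorphic sections, obtained by choosing equations for the universal family. So $f$ is holomorphic. The submersion $p:Y_0\to B^4-\mathcal H$ also has local holomorphic sections, so $f^{-1}$ is holomorphic. This proves the theorem. ∎

## 6. The corollaries

Part (a) is (9).

For (b), suppose that $\gamma\in G_0$ fixes $p(y)$, where $y\in Y_0$. By (5) we have $\gamma y=gy$ for some $g\in GL_4$. This $g$ fixes the form below $y$ and its marking. It therefore preserves each of the 27 lines, and so is a scalar, necessarily a cube root of unity. It acts on $T$ as a power of $\sigma$, so $\gamma$ is a scalar too.

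For (c), regard a marked surface as the blow-up of six ordered points of the plane, the first four of which are the standard frame. Then $M$ is the complement of a hypersurface in the simply connected manifold $\mathbb P^2\times\mathbb P^2$, so $\pi_1(M)$ is generated by meridians. By the theorem and (b), $\pi_1(M)$ maps onto $\Gamma_0$.

At a general point of any component of the hypersurface, either exactly three of the six points are collinear or all six lie on a smooth conic. In both cases the plane cubics through the six points define a cubic surface with one node [10]. By §3, each meridian therefore acts on the ball as a power of some $R_r$. Since $-\omega\equiv-1$ modulo $\theta$, the powers of $R_r$ that lie in $\Gamma_0$ are exactly the even ones. So $\Gamma_0$ is generated by the reflections $R_r^2$, which have order three.

## References

[1] D. Allcock, New complex- and quaternion-hyperbolic reflection groups, Duke Math. J. **103** (2000), 303–333.

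[2] D. Allcock, J. A. Carlson and D. Toledo, A complex hyperbolic structure for moduli of cubic surfaces, C. R. Acad. Sci. Paris Sér. I **326** (1998), 49–54.

[3] D. Allcock, J. A. Carlson and D. Toledo, The complex hyperbolic geometry of the moduli space of cubic surfaces, J. Algebraic Geom. **11** (2002), 659–724.

[4] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, I and II, Birkhäuser, 1985 and 1988.

[5] A. Beauville, Moduli of cubic surfaces and Hodge theory (after Allcock, Carlson, Toledo), Sémin. Congr. **18**, Soc. Math. France, 2009, 445–466.

[6] J. A. Carlson and D. Toledo, Cubic surfaces with special periods, arXiv:1104.1782.

[7] S. Casalaina-Martin, S. Grushevsky and K. Hulek, The birational geometry of moduli of cubic surfaces and cubic surfaces with a line, arXiv:2312.15369.

[8] W. Couwenberg, *Complex Reflection Groups and Hypergeometric Functions*, thesis, Nijmegen, 1994.

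[9] P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IHES **63** (1986), 5–89.

[10] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[11] I. Dolgachev, B. van Geemen and S. Kondō, A complex ball uniformization of the moduli space of cubic surfaces via periods of K3 surfaces, J. Reine Angew. Math. **588** (2005), 99–148.

[12] B. R. Doran, Moduli space of cubic surfaces as ball quotient via hypergeometric functions, arXiv:math/0404062.

[13] R. H. Fox, Covering spaces with singularities, in *Algebraic Geometry and Topology*, Princeton University Press, 1957, 243–257.

[14] P. A. Griffiths, On the periods of certain rational integrals, I and II, Ann. of Math. **90** (1969), 460–541.

[15] E. Looijenga, The period map for cubic fourfolds, Invent. Math. **177** (2009), 213–233.

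[16] K. Matsumoto and T. Terasoma, Theta constants associated to cubic threefolds, J. Algebraic Geom. **12** (2003), 741–775.

[17] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, third edition, Springer, 1994.

[18] W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. **22** (1973), 211–319.
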